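\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\df}{def}

\title{Berry--Esseen Bounds on Convex Sets for\\ Unbounded Exchangeable Pairs of Random Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shao and Zhang bounded the Kolmogorov distance between a real random variable and its limit by three conditional expectations of an exchangeable pair, with no restriction on the size of the increment. We prove an inequality of the same form in $\R^d$, uniformly over convex sets. It needs no boundedness, no higher moments and no additional term, and it loses no logarithm of the error. For normal approximation the constant is of order $\log d$, and we show that it cannot be chosen independent of $d$. We also treat non-normal limits with independent coordinates. Applications are given to vectors of quadratic forms, Wishart matrices and the multivariate combinatorial central limit theorem.
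\end{abstract}

\section{Introduction}

Let $(W,W')$ be an exchangeable pair of real random variables, put $\Delta=W-W'$, and suppose that $\E(\Delta\mid W)=\lambda(W+R)$. Stein's bound \cite{St} on the Kolmogorov distance to the normal law contains the term $(\E|\Delta|^3/\lambda)^{1/2}$, which is usually too large. Rinott and Rotar \cite{RiRo} obtained better rates for bounded $\Delta$. Shao and Zhang \cite{SZ} removed this restriction by proving
\begin{equation}\label{SZ}
\sup_z|\P(W\le z)-\Phi(z)|\le \E|R|+\E\Big|1-\frac1{2\lambda}\E(\Delta^2\mid W)\Big|+\frac1\lambda\E\big|\E(\Delta\Delta^*\mid W)\big|
\end{equation}
for any symmetric function $\Delta^*\ge|\Delta|$ of the pair, together with a version for non-normal limits. Later work replaced $\Delta/\lambda$ by a general antisymmetric statistic \cite{Z22}, and gave non-uniform bounds \cite{LLWC} and moderate deviations \cite{Z23}. All of these results are one-dimensional.

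For random vectors the natural distance is
\[
d_c(W,Y)=\sup\{|\P(W\in A)-\P(Y\in A)|:\ A\subset\R^d\text{ convex and Borel}\}.
\]
Multivariate exchangeable pairs were developed by Chatterjee and Meckes \cite{CM} and Reinert and R\"ollin \cite{RR}, mainly for smooth test functions. Fang and Koike \cite{FK22} proved Wasserstein bounds for unbounded pairs. For $d_c$, the general theorem of Fang and R\"ollin \cite{FR} requires bounded increments and carries powers of $d$ up to $d^{7/4}$.

More is known when $W$ is built from independent variables. Kasprzak and Peccati \cite{KP} treat general functions of them, with sixth moments and a factor $d^4$. Cai, Yang and Zhang \cite{CYZ} treat a sum plus a remainder, with a factor $d^{1/4}$. For sums, the factor $d^{1/4}$ in the bounds of Bentkus \cite{Be} and Fang and Koike \cite{FK24} has just been removed by Ling \cite{Li} and Zhilova \cite{Zh}, by arguments that use independence throughout.

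In this paper we prove \eqref{SZ} in every dimension. If $\E(\Delta\mid W)=\lambda(W+R)$ in $\R^d$, and $Z,G$ are standard Gaussian vectors with $G$ independent of the pair, then
\begin{equation}\label{intro}
d_c(W,Z)\le C\,\E|R|+C\log(ed)\Big(\E\Big\|I-\frac1{2\lambda}\E(\Delta\Delta^{\mathsf T}\mid W)\Big\|+\frac1\lambda\E\big|\E(\Delta\,|G\cdot\Delta|\mid W,G)\big|\Big).
\end{equation}
Here and below, $C$ and $c$ are positive absolute constants, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the Hilbert--Schmidt norm. In view of \cite{Li,Zh}, one would hope to delete the factor $\log(ed)$. We prove that \eqref{intro} then becomes false.

The usual solution of the multivariate Stein equation has an unbounded Hessian even when $A$ is a square, so the proof of \eqref{SZ} does not carry over. We use instead that exchangeability allows any vector field as a test function, and not only a gradient. We construct a suitable field by averaging over random lines, and control the large scales by Ehrhard's inequality.

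Section \ref{main} states the main results and Section \ref{app} the applications. They are proved in Sections \ref{proofs} and \ref{appproofs}, respectively.

\section{Main results}\label{main}

Let $W,W',D$ be random vectors in $\R^d$ such that
\begin{equation}\label{exch}
(W,W',D)\overset{d}{=}(W',W,-D).
\end{equation}
Put $\Delta=W-W'$, assume that $|W|$, $|D|$ and $|D||\Delta|$ are integrable, and set
\[
S=\tfrac12\E(D\Delta^{\mathsf T}\mid W)-I.
\]
The classical case is $D=\Delta/\lambda$, and that of \cite{RR} is $D=\Lambda^{-1}\Delta$ for a matrix $\Lambda$. General antisymmetric $D$ were used in \cite{Ch,Z22}. We call a function of $(W,W',D)$, and possibly of other variables, \emph{symmetric} if it is unchanged when $(W,W',D)$ is replaced by $(W',W,-D)$.

\subsection{Normal approximation}

\begin{theorem}\label{T1}
Suppose that \eqref{exch} holds and $\E(D\mid W)=W+R$. Let $G\sim N(0,I)$ be independent of $(W,W',D)$. Let $D^*\ge|G\cdot D|$ be a symmetric function of $(W,W',D,G)$ with $\E D^*|\Delta|<\infty$, and put
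\[
B=\E\big|\E(D^*\Delta\mid W,G)\big|.
\]
Then
\begin{equation}\label{res1}
d_c(W,Z)\le C\,\E|R|+C\log(ed)\big(\E\|S\|+B\big).
\end{equation}
\end{theorem}

The choice $D=\Delta/\lambda$, $D^*=|G\cdot D|$ gives \eqref{intro}. The choice $D^*=|G|\Delta^*/\lambda$ removes the auxiliary vector at the price of $\E|G|\le\sqrt d$, and gives \eqref{SZ} term by term.

\begin{corollary}
Suppose that $\E(\Delta\mid W)=\lambda(W+R)$, and let $\Delta^*\ge|\Delta|$ be symmetric with $\E\Delta^*|\Delta|<\infty$. Then
\[
d_c(W,Z)\le C\,\E|R|+C\log(ed)\Big(\E\Big\|I-\frac1{2\lambda}\E(\Delta\Delta^{\mathsf T}\mid W)\Big\|+\frac{\sqrt d}\lambda\,\E\big|\E(\Delta\Delta^*\mid W)\big|\Big).
\]
\end{corollary}

For a sum $W=\sum\xi_i$ of independent centered vectors with total covariance $I$, resampling one summand in Theorem \ref{T1} gives $C\log(ed)(\sum\E|\xi_i|^4)^{1/2}$. Zhilova \cite{Zh} proves this bound without the logarithm and shows that it is then sharp. For general pairs, some growth in $d$ is unavoidable.

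\begin{theorem}\label{T2}
For every $K>0$ and all sufficiently large $d$, there are an exchangeable pair in $\R^d$ and $\lambda\in(0,1)$ such that, with $D=\Delta/\lambda$ and $R=\E(D\mid W)-W$,
\[
d_c(W,Z)>K\big(\E|R|+\E\|S\|+B\big).
\]
This holds both for $D^*=|G\cdot D|$ and for $D^*=|G||D|$.
\end{theorem}

Thus the best constant tends to infinity and is $O(\log d)$. We have not determined its exact order. Nor do we know whether an absolute constant is possible when the $L^1$ norms in \eqref{res1} are replaced by $L^2$ norms.

\subsection{Non-normal approximation}

For $1\le j\le d$, let $p_j(w)=c_1\exp(-\int_0^wg_j)$ be a probability density on $\R$. A common value of $c_1$ can always be arranged by rescaling the coordinates. We impose on each $g_j$ the conditions of \cite{SZ}, on the whole line:
\begin{itemize}
\item[(A1)] $g_j$ is non-decreasing and $wg_j(w)\ge0$;
\item[(A2)] $g_j$ is twice differentiable and $2(g_j')^2-g_jg_j''\ge0$;
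\item[(A3)] $g_j(w)p_j(w)\to0$ as $|w|\to\infty$.
\end{itemize}
Let $Y$ have density $\prod_jp_j(x_j)$, and write $g(x)=(g_1(x_1),\dots,g_d(x_d))$.

\begin{theorem}\label{T3}
Suppose that \eqref{exch} holds and $\E(D\mid W)=g(W)+R$ with $R$ integrable. Let $D_j^*\ge|D_j|$ be symmetric with $\E D_j^*|\Delta|<\infty$. Then
\begin{equation}\label{res3}
d_c(W,Y)\le Cd\sum_{j=1}^d\Big(\frac{\E|R_j|}{c_1}+\E|S^{\mathsf T}e_j|+\E\big|\E(D_j^*\Delta\mid W)\big|\Big).
\end{equation}
If $d=1$, then
\begin{equation}\label{res4}
\sup_z|\P(W\le z)-\P(Y\le z)|\le\frac{\E|R|}{c_1}+\E|S|+\frac12\E\big|\E(D_1^*\Delta\mid W)\big|.
\end{equation}
\end{theorem}

With $D=\Delta/\lambda$, inequality \eqref{res4} is Theorem 2.2 of \cite{SZ} with the coefficient of the last term halved.

\section{Applications}\label{app}

\subsection{Quadratic forms}

\begin{theorem}\label{TQ}
Let $X_1,\dots,X_n$ be independent with mean $0$, variance $1$ and $\E X_i^4\le\mu$. Let $a_{ij}=a_{ji}\in\R^d$ satisfy $a_{ii}=0$ and $\sum_{i<j}a_{ij}a_{ij}^{\mathsf T}=I$. Then $W=\sum_{i<j}a_{ij}X_iX_j$ satisfies
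\[
d_c(W,Z)\le C\mu\log(ed)\bigg(\sum_i\Big(\sum_j|a_{ij}|^2\Big)^2+\sum_{j,k}\Big\|\sum_ia_{ij}a_{ik}^{\mathsf T}\Big\|^2\bigg)^{1/2}.
\]
\end{theorem}

The case $d=1$ is Theorem 3.1 of \cite{SZ}. For an example in high dimension, take an $N\times M$ array $(X_{rt})$ of such variables, and let
\[
W=\Big(M^{-1/2}\sum_tX_{rt}X_{st}\Big)_{r<s}
\]
be the off-diagonal part of the Wishart matrix. The first sum in Theorem \ref{TQ} has $NM$ terms, each at most $N^2/M^2$. The second has at most $N^2M$ nonzero terms, each at most $N/M^2$. Hence
\[
d_c(W,Z)\le C\mu\log(eN)\sqrt{N^3/M}.
\]
For Gaussian entries, $M\asymp N^3$ is the threshold in total variation \cite{BDER}. Under four moments, the rate $\sqrt{N^3/M}$ was obtained for smooth test functions in \cite{FK22}.

\subsection{Combinatorial central limit theorem}

\begin{theorem}\label{TC}
Let $(a_{ij})$ be an $n\times n$ array of vectors in $\R^d$ with zero row and column sums, and let $\pi$ be a uniform random permutation. If $W=\sum_ia_{i\pi(i)}$ has covariance $I$, then
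\[
d_c(W,Z)\le C\log(ed)\Big(\frac1n\sum_{i,j}|a_{ij}|^4\Big)^{1/2}.
\]
\end{theorem}

When $|a_{ij}|\asymp\sqrt{d/n}$, the bound is of order $d\log(ed)/\sqrt n$. Up to the logarithm, this is the sharp rate for independent sums \cite{Zh}. The earlier bounds of \cite{BG,FR} have, respectively, an unspecified and a higher polynomial dependence on $d$.

\section{Proof of main results}\label{proofs}

Write $\gamma$ for the standard Gaussian measure and $\varphi$ for the standard normal density on $\R$.

\subsection{Differences of convex functions}

We write $f\in\DC(K)$ if $f=u_1-u_2$ with $u_1,u_2$ convex and $K$-Lipschitz. We write $f\in\DC_b(K)$ if in addition $|f|\le K$. The constant $K$ is subadditive under sums and integrals. Composition with an affine map multiplies it by at most the operator norm. All decompositions below are explicit, so they depend measurably on any parameters.

The first two rules below are quantitative forms of results of Hartman \cite{Ha}. We write $x=(w,y)\in\R\times\R^{d-1}$.

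\begin{lemma}\label{L1}
\begin{itemize}
\item[(i)] If $f\in\DC(K)$ and $T:\R\to\R$ is convex and $1$-Lipschitz, then $f(T(w),y)\in\DC(2K)$.
\item[(ii)] If $f_i\in\DC_b(K_i)$ for $i=1,2$, then $f_1f_2\in\DC_b(CK_1K_2)$.
\item[(iii)] If $A$ is a convex body, then $u(x)=\P(x+Z\in A)$ belongs to $\DC(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Each $u_i$ is a supremum of affine functions with slopes of norm at most $K$. Hence $u_i(T(w),y)+KT(w)$ is a supremum of convex functions. It is also $2K$-Lipschitz.

(ii) By scaling and polarization, it suffices to consider $f^2$ with $f=u_1-u_2\in\DC_b(1)$. The function
\[
f^2+2(u_1+u_2)=\sup_{|\theta|\le1}\{(2+2\theta)u_1+(2-2\theta)u_2-\theta^2\}
\]
is convex and $4$-Lipschitz.

(iii) Ehrhard's inequality \cite{Eh} states that
\[
\Phi^{-1}\big(\gamma(\theta A_1+(1-\theta)A_2)\big)\ge\theta\,\Phi^{-1}(\gamma(A_1))+(1-\theta)\Phi^{-1}(\gamma(A_2))
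\]
for convex $A_1,A_2$ and $0\le\theta\le1$. Applied to translates of $A$, it shows that $\rho=-\Phi^{-1}(u)$ is convex.

Let $e$ be a unit vector. Among events of probability $u=\Phi(-\rho)$, the event $\{e\cdot Z\ge\rho\}$ maximizes the integral of $e\cdot Z$. Thus $\partial_eu=\E[(e\cdot Z)\one_A(x+Z)]\le\varphi(\rho)$, and so $\rho$ is $1$-Lipschitz.

Finally, write $\Phi(-t)=\alpha_1(t)-\alpha_2(t)$ with $\alpha_2'(t)=\varphi(\min(t,0))$ and $\alpha_1'=\alpha_2'-\varphi$. Both $\alpha_i$ are convex, non-decreasing and $1$-Lipschitz, and $u=\alpha_1(\rho)-\alpha_2(\rho)$.
\end{proof}

The next lemma is the only part of the upper bounds that involves the pair. It combines the monotonicity idea of \cite{SZ} with a symmetrized Taylor expansion as in \cite{FK22}. It is stated in the setting of Theorem \ref{T3}, which contains the normal case $g(x)=x$.

\begin{lemma}\label{L2}
Let $G$ be any integrable random vector independent of $(W,W',D)$, and let $D^*$ and $B$ be as in Theorem \ref{T1}. Suppose that $|\psi|\le K_0$ and $\psi(\cdot,v)\in\DC(K)$ for all $v$. Let $A$ be closed, put $h=\one_{A^c}$, and suppose that $F(x)=\E[G\psi(x,G)]$ satisfies
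\begin{equation}\label{stein}
g\cdot F-\dv F=h-\E h(Y)\qquad\text{a.e.}
\end{equation}
Then
\[
\P(W\in A^\circ)-\beta\le\P(Y\in A)\le\P(W\in A)+\beta,
\]
where $\beta=K_0\E|G\cdot R|+2K\,\E|S^{\mathsf T}G|+KB$.
\end{lemma}

\begin{proof}
Write $\psi=u_1-u_2$ and $\Psi=u_1+u_2$, and suppress the argument $G$. Suppose first that $u_1,u_2$ are smooth in $x$. By convexity, $u_i(W)-u_i(W')$ lies between $\Delta\cdot\nabla u_i(W')$ and $\Delta\cdot\nabla u_i(W)$. Therefore
\[
\psi(W)-\psi(W')=\tfrac12\Delta\cdot\{\nabla\psi(W)+\nabla\psi(W')\}+\varepsilon,
\qquad
|\varepsilon|\le\tfrac12\Delta\cdot\{\nabla\Psi(W)-\nabla\Psi(W')\}.
\]
By \eqref{exch},
\begin{align*}
\E[(g(W)+R)\cdot F(W)]&=\tfrac12\E[(G\cdot D)\{\psi(W)-\psi(W')\}]\\
&=\tfrac12\E[(G\cdot D)\,\Delta\cdot\nabla\psi(W)]+\tfrac12\E[(G\cdot D)\varepsilon]\\
&=\E\dv F(W)+\E[(S^{\mathsf T}G)\cdot\nabla\psi(W)]+\tfrac12\E[(G\cdot D)\varepsilon].
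\end{align*}
Using \eqref{exch} once more,
\[
\tfrac12\E|(G\cdot D)\varepsilon|\le\tfrac14\E[D^*\Delta\cdot\{\nabla\Psi(W)-\nabla\Psi(W')\}]=\tfrac12\E[D^*\Delta\cdot\nabla\Psi(W)]\le KB.
\]
Hence $|\E(g\cdot F-\dv F)(W)|\le\beta$.

In general, apply this inequality to $\psi^\eta$, where $f^\eta(x)=\E f(x+\eta Z)$. By \eqref{stein},
\[
g\cdot F^\eta-\dv F^\eta=h^\eta-\E h(Y)+\{g\cdot F^\eta-(g\cdot F)^\eta\}.
\]
The field $F$ is bounded and Lipschitz, so $g\cdot F$ is continuous and, by \eqref{stein}, bounded. Also $\E|g(W)|<\infty$. By dominated convergence, the expectation of the term in braces at $W$ tends to $0$ as $\eta\to0$. Thus
\[
\limsup_{\eta\to0}|\P(W+\eta Z\in A)-\P(Y\in A)|\le\beta,
\]
and the claim follows from the portmanteau theorem.
\end{proof}

If the conclusion of Lemma \ref{L2} holds with one $\beta$ for all convex bodies, then $d_c(W,Y)\le\beta$. Indeed, it suffices to consider bounded convex sets, whose boundaries are null for $Y$. Approximate such a set from outside by its closed neighborhoods, and from inside by convex bodies contained in its interior.

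\subsection{The Stein equation along a line}

In this subsection $g$ and $p$ denote one of the pairs $g_j,p_j$, scaled so that $c_1=(2\pi)^{-1/2}$. For bounded $h$, put
\[
\bar h(y)=\int h(t,y)p(t)\,dt,\qquad
\cS h(w,y)=\frac1{p(w)}\int_w^\infty\{h(t,y)-\bar h(y)\}p(t)\,dt.
\]
Then $g(w)\cS h-\partial_w\cS h=h-\bar h$ a.e.

\begin{lemma}\label{L3}
Suppose that either (a) $h=\partial_wk$ with $k\in\DC(K)$, or (b) $h\in\DC_b(K)$. Then $\bar h$ and $\cS h$ belong to $\DC_b(CK)$.
\end{lemma}

\begin{proof}
In case (a) we have $|h|\le2K$ and $\bar h=\int k\,gp\,dt$, where $\int|g|p=2c_1$. This gives the claim for $\bar h$, which is immediate in case (b).

For $w\ge0$ and $s>0$, define $T=T(w,s)>w$ by $\int_w^Tg=s$. Then $\partial_wT=g(w)/g(T)\in[0,1]$. Where $g(w)>0$,
\[
\partial_w\log\partial_wT=g(w)\Big\{\frac{g'(w)}{g(w)^2}-\frac{g'(T)}{g(T)^2}\Big\}\ge0,
\]
because (A2) says that $g'/g^2$ is non-increasing on $\{g>0\}$. So $T(w_+,s)$ is convex and $1$-Lipschitz in $w\in\R$. In the normal case, $T=\sqrt{w^2+2s}$.

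Let $\mathbf e$ be a standard exponential variable. Then $\P(T(w,\mathbf e)>t)=p(t)/p(w)$ for $t\ge w$. Hence
\[
M(w):=\frac1{p(w)}\int_w^\infty p=\E T(w,\mathbf e)-w
\]
is convex and non-increasing on $[0,\infty)$, with $M\le M(0)\le1/c_1$. Moreover $M(w_+)\in\DC_b(C)$. In case (a), for $w\ge0$,
\[
\cS h(w,y)=\E k(T(w,\mathbf e),y)-k(w,y)-M(w)\bar h(y).
\]

For case (b), define $Q=Q(w,u)>w$ by $\int_Q^\infty p=u\int_w^\infty p$, for $0<u<1$. Then
\[
\partial_wQ=\frac{M(Q)}{M(w)}\in(0,1],\qquad
\partial_w\log\partial_wQ=\frac{M'(Q)-M'(w)}{M(w)}\ge0.
\]
So $Q(w_+,u)$ is also convex and $1$-Lipschitz. With $U$ uniform on $(0,1)$ and $w\ge0$,
\[
\cS h(w,y)=M(w)\{\E h(Q(w,U),y)-\bar h(y)\}.
\]

In both cases $|\cS h|\le CK$ for $w\ge0$, and Lemma \ref{L1}(i)--(ii) gives $\cS h(w_+,y)\in\DC_b(CK)$. Reflection in $w$ preserves the hypotheses and gives the same for $\cS h(-w_-,y)$. To conclude, use
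\[
\cS h(w,y)=\cS h(w_+,y)+\cS h(-w_-,y)-\cS h(0,y).\qedhere
\]
\end{proof}

Case (a) arises as follows. Let $\ell$ be convex, non-negative and $1$-Lipschitz, and let $e$ be a unit vector. Then
\begin{equation}\label{ke}
k_e(x):=\ell(x)-\inf_{s\ge0}\ell(x-se)\ \in\DC(1),\qquad
\partial_ek_e=(\partial_e\ell)_+\quad\text{a.e.}
\end{equation}
Indeed, the infimum is convex and $1$-Lipschitz in $x$. Along each line in direction $e$ it is the running minimum of a convex function, so its derivative is $\min(\partial_e\ell,0)$.

\subsection{Proof of Theorem \ref{T1}}

Let $A$ be a convex body and $h=\one_{A^c}$. Write $\delta F=x\cdot F-\dv F$, and let $\cT\psi=\delta\,\E[G\psi(\cdot,G)]$ with $G\sim N(0,I)$. We have $\E|G\cdot R|\le\E|R|$ and $\E|S^{\mathsf T}G|\le\E\|S\|$. By Lemma \ref{L2}, it therefore suffices to find $\psi$ such that
\begin{equation}\label{goal}
\cT\psi=h-\E h(Z)\ \text{ a.e.},\qquad|\psi|\le C,\qquad\psi(\cdot,v)\in\DC(C\log(ed)).
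\end{equation}

\emph{Step 1: random lines.} Let $\ell$ be the Euclidean distance to $A$, so that $|\nabla\ell|=h$ a.e. For $v\ne0$, put $e=v/|v|$ and $h_v=\partial_ek_e$, with $k_e$ as in \eqref{ke}. Apply Lemma \ref{L3}(a) with $p=\varphi$ in the coordinates $x=we+y$, $y\perp e$, and set
\[
\psi_0(\cdot,v)=\sqrt{2\pi}\,\cS h_v\in\DC_b(C).
\]
Then, almost everywhere,
\[
(x\cdot v)\psi_0-v\cdot\nabla\psi_0=\sqrt{2\pi}\,\{(v\cdot\nabla\ell)_+-|v|\,\bar h_v\}.
\]
Since $\sqrt{2\pi}\,\E(G\cdot\nabla\ell)_+=|\nabla\ell|=h$, averaging over $v=G$ gives
\begin{equation}\label{split}
h=\cT\psi_0+r,\qquad r=\sqrt{2\pi}\,\E[\,|G|\,\bar h_G]\in\DC_b(C\sqrt d).
\end{equation}
Thus the discontinuity of $h$ has been removed at a cost independent of $d$.

\emph{Step 2: the remaining scales.} Let $P_tf(x)=\E f(e^{-t}x+\sigma_tZ)$, with $\sigma_t^2=1-e^{-2t}$, be the Ornstein--Uhlenbeck semigroup. We use the standard identities
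\[
\partial_tP_tf=-\delta\nabla P_tf,\qquad P_t\delta F=e^{-t}\delta P_tF,\qquad
\nabla P_tf(x)=\frac{e^{-t}}{\sigma_t}\E[Gf(e^{-t}x+\sigma_tG)].
\]
Take $s=1/d$. By \eqref{split},
\[
h-\E h(Z)=(\cT\psi_0-P_s\cT\psi_0)+(r-P_sr)+(P_sh-\E h(Z)).
\]
We write each of the three terms in the form $\cT\psi_i$. The identities hold as distributions, and hence almost everywhere, because all the resulting fields are Lipschitz.

The first term is $\cT\psi_1$ with $\psi_1=\psi_0-e^{-s}P_s\psi_0$, where $P_s$ acts on $x$. Clearly $\psi_1(\cdot,v)\in\DC_b(C)$.

The second term is $\int_0^s\delta\nabla P_tr\,dt=\cT\psi_2$, where
\[
\psi_2(x,v)=\int_0^s\frac{e^{-t}}{\sigma_t}\,r(e^{-t}x+\sigma_tv)\,dt.
\]
Since $\int_0^se^{-t}\sigma_t^{-1}dt=\arccos(e^{-s})\le\sqrt{2/d}$, we have $\psi_2(\cdot,v)\in\DC_b(C)$.

The third term is $2\int_{s/2}^\infty\delta\nabla P_t(P_th)\,dt=\cT\psi_3$, where
\[
\psi_3(x,v)=2\int_{s/2}^\infty\frac{e^{-t}}{\sigma_t}\,(P_th)(e^{-t}x+\sigma_tv)\,dt.
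\]
Here $|\psi_3|\le\pi$. Lemma \ref{L1}(iii), applied to $A/\sigma_t$, gives $P_th\in\DC(e^{-t}/\sigma_t)$. Hence $\psi_3(\cdot,v)\in\DC(K)$ with
\[
K=2\int_{s/2}^\infty\frac{e^{-2t}}{1-e^{-2t}}\,dt=\log\frac1{1-e^{-s}}\le\log(1+d).
\]
So $\psi=\psi_1+\psi_2+\psi_3$ satisfies \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{T3}}

Both bounds are invariant under $(W,W',Y,D)\mapsto(aW,aW',aY,D/a)$, so we may assume that $c_1=(2\pi)^{-1/2}$.

Let $A$ be a convex body, $h=\one_{A^c}$, and $\ell(x)=\min_{a\in A}\max_j|x_j-a_j|$. Off $A$, the gradient of $\ell$ has dual norm one wherever it exists. Thus $h=\sum_jh_j$ a.e., where by \eqref{ke}
\[
h_j=|\partial_j\ell|=\partial_j(k_{e_j}-k_{-e_j}).
\]
Let $\cS_j$ and $\Pi_j$ denote the operators $f\mapsto\cS f$ and $f\mapsto\bar f$ in the $j$th coordinate, for the density $p_j$. Put $r_0=\sum_j\Pi_jh_j$ and $r_j=\Pi_jr_{j-1}$, so that $r_d=\E h(Y)$.

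By Lemma \ref{L3}(a), $r_0\in\DC_b(Cd)$. The averages $r_j$ lie in the same class. By both cases of Lemma \ref{L3}, $F_j=\cS_jh_j+\cS_jr_{j-1}\in\DC_b(Cd)$. Moreover,
\[
g\cdot F-\dv F=\sum_j(h_j-\Pi_jh_j)+\sum_j(r_{j-1}-r_j)=h-\E h(Y).
\]
Apply Lemma \ref{L2} with $G=d\,e_J$, where $J$ is uniform on $\{1,\dots,d\}$, and with $\psi(\cdot,de_j)=F_j$ and $D^*=dD_J^*$. This gives \eqref{res3}.

Now let $d=1$, $A=(-\infty,z]$ and $\theta=\P(Y\le z)$, and put $f=\cS\one_{A^c}$. Lemma 4.1 of \cite{SZ} and its proof show that $0\le f\le1/c_1$, and that $gf$ is non-decreasing with values in $[\theta-1,\theta]$. Hence
\[
f'=(gf-\theta+\tfrac12)-(\tfrac12-\one_A)
\]
is a difference of two non-decreasing functions bounded by $1/2$. So $f\in\DC(1/2)$. Lemma \ref{L2} with $G=1$ and the continuity of the law of $Y$ give \eqref{res4}. \qed

\subsection{Proof of Theorem \ref{T2}}

Norms $\|\cdot\|_1$ are taken in $L^1(\gamma)$, and $\delta$ acts on matrix fields row by row. Call a function \emph{admissible} if it is smooth and it and all its derivatives grow at most exponentially. We first linearize the problem.

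\begin{lemma}\label{L4}
Let $q$ be admissible with $\int q\,d\gamma=0$, let $N$ be an admissible field of symmetric matrices, and let $A\subset\R^d$ be closed and convex. If
\begin{equation}\label{lin}
\Big|\int_Aq\,d\gamma\Big|>K\big(\|N\|_1+\|\delta N-\nabla q\|_1\big),
\end{equation}
then the conclusion of Theorem \ref{T2} holds in $\R^d$.
\end{lemma}

\begin{proof}
After a smooth cutoff and a recentering of $q$, we may assume that $N$ and $\nabla q$ have compact support. The functions $1$ and $v_iv_j$, $i\le j$, are linearly independent. So there is an even, smooth, compactly supported matrix function $Q$ such that, for every symmetric matrix $H$,
\[
\int Q\,d\gamma=0,\qquad\int\langle H,Q(v)\rangle\,vv^{\mathsf T}\gamma(dv)=H.
\]
For small $\eta>0$, the function $\varrho(x,v)=1+\eta q(x)+\eta\langle N(x),Q(v)\rangle$ is a probability density with respect to $\gamma\otimes\gamma$. Let $(X,V)$ have this density, and put
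\[
W=X\cos\tau+V\sin\tau,\qquad W'=X\cos\tau-V\sin\tau,\qquad\lambda=2\sin^2\tau.
\]
The pair is exchangeable because $\varrho$ is even in $v$. Also $D=V/\sin\tau$ and $\frac12D\Delta^{\mathsf T}=VV^{\mathsf T}$.

Let $u_\tau$ be the density of $W$ with respect to $\gamma$. By rotation invariance, for any function $f$ of polynomial growth,
\[
u_\tau(w)\,\E(f(V)\mid W=w)=\int f(w\sin\tau+z\cos\tau)\,\varrho(w\cos\tau-z\sin\tau,\;w\sin\tau+z\cos\tau)\,\gamma(dz).
\]
Let $\tau\to0$. Since $\varrho$ has bounded derivatives, the following limits hold in $L^1(\gamma)$. Taking $f=1$ and $f=vv^{\mathsf T}$ gives $u_\tau\to u:=1+\eta q$ and $u_\tau S\to\eta N$. For odd $f$ the integral vanishes at $\tau=0$, so $B\to0$ for both choices of $D^*$. For $f(v)=v$, Taylor's formula and Gaussian integration by parts give
\[
u_\tau\E(D\mid W=w)\to wu+\int z\,(w\cdot\nabla_v\varrho-z\cdot\nabla_x\varrho)(w,z)\,\gamma(dz)=wu+\eta(Nw-\dv N-\nabla q).
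\]
Therefore
\[
\E|R|\to\eta\|\delta N-\nabla q\|_1,\qquad\E\|S\|\to\eta\|N\|_1,\qquad\P(W\in A)-\gamma(A)\to\eta\int_Aq\,d\gamma,
\]
and every sufficiently small $\tau$ works.
\end{proof}

Inequality \eqref{lin} persists when dummy coordinates are added, so it suffices to obtain it in one dimension $d$. As in Ornstein's counterexamples to $L^1$ estimates \cite{Or}, we superpose many widely separated scales. Each of $m$ scales will contribute a constant to the left side of \eqref{lin}, while the contributions to $N$ add in $\ell^2$.

\emph{Step 1: convex functions of high frequency.} For $a\ge1$, let
\[
b(t)=\frac{\sqrt2\,(\cosh at-e^{a^2/2})}{e^{a^2}-1},\qquad\zeta(y)=n^{-1/2}\sum_{i=1}^nb(y_i),\quad y\in\R^n.
\]
The function $\zeta$ is convex and has compact sublevel sets. Under the standard normal law, $b$ has mean $0$ and variance $1$. As $a\to\infty$, we have $\E(b')^2\sim a^2$ and $\E(b'')^2\sim a^4$. Also $\E(\delta b'-a^2b)^2=O(a^2)$, because $\delta(ae^{at})-a^2e^{at}=a(t-2a)e^{at}$.

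By the central limit theorem and the law of large numbers, we may choose $n=n(a)$ so that, as $a\to\infty$, $\zeta$ converges in law to $N(0,1)$ and
\begin{equation}\label{block}
a^{-2}|\nabla\zeta|^2\to1,\qquad a^{-2}\|\nabla^2\zeta\|\to1,\qquad a^{-2}\delta\nabla\zeta-\zeta\to0\qquad\text{in }L^1(\gamma).
\end{equation}
Consequently, uniformly over $f$ with $f$ and $f'$ bounded by a given constant,
\begin{equation}\label{lift}
\delta\big(a^{-2}f(\zeta)\nabla\zeta\big)-\{\zeta f(\zeta)-f'(\zeta)\}\to0\qquad\text{in }L^1(\gamma).
\end{equation}

\emph{Step 2: the construction.} Fix $m$. Let $\chi$ be a probability density that is the square of a smooth function, is positive on $(-1,1)$, and vanishes elsewhere. Then $\int(\chi')^2/\chi<\infty$. For $z\in\R^m$, put
\[
T_0=0,\qquad T_k=2T_{k-1}+z_k,\qquad\omega_k=\frac{\chi(T_k)}{\varphi(z_k)},\qquad w_k=\omega_1\cdots\omega_k,\qquad w_0=1.
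\]
Each $w_k$ is smooth on $\R^k$ and supported in $[-3,3]^k$. Under the probability measure $w_m\,d\gamma$, the $T_k$ are independent with density $\chi$.

Take blocks of variables $y_1,\dots,y_m$, with functions $\zeta_k(y_k)$ as in Step 1 and parameters $a_k$. We regard functions of $z$ as functions of $(y_1,\dots,y_m)$ through $z_k=\zeta_k(y_k)$, and $\partial_k$ means $\partial/\partial z_k$. The set $A=\{T_m\le0\}$ is then convex. Define
\[
U_k=-a_k^{-2}\int_{z_k}^\infty w_k(z_1,\dots,z_{k-1},t)\,dt,\qquad q_k=\delta\nabla U_k,\qquad
M_k=\diag\big(\omega_kM_{k-1},\nabla^2_{y_k}U_k\big),
\]
where $M_0$ is the empty matrix. These are smooth and compactly supported in $(y_1,\dots,y_k)$, and $\int q_k\,d\gamma=0$. Put $q=\sum_kq_k$.

\emph{Step 3: the defect.} For a function $f$ and a symmetric matrix field $M$, let
\[
\df(f,M)=\inf_\Theta\{\|\Theta\|_1+\|\delta(M+\Theta)-\nabla f\|_1\},
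\]
the infimum being over admissible symmetric $\Theta$. This quantity is subadditive in $(f,M)$, and it does not increase when variables are added.

Fix $a_1,\dots,a_{k-1}$, write $x=(y_1,\dots,y_{k-1})$ and $y=y_k$, and let $a=a_k\to\infty$. Constants in this step may depend on the earlier blocks. We claim that
\begin{equation}\label{defect}
\df\big(q_k,\diag(0,\nabla_y^2U_k)\big)\to0,\qquad\df\big(0,\diag((\omega_k-1)M_{k-1},0)\big)\to0.
\end{equation}

For the first limit, take $\Theta=\nabla^2U_k-\diag(0,\nabla_y^2U_k)$ and use the identity $\delta\nabla^2U_k-\nabla q_k=-\nabla U_k$. Both $\Theta$ and $\nabla U_k$ are $O(a^{-2}(1+|\nabla\zeta_k|))$, which is $O(1/a)$ in $L^1$.

For the second, let $f(x,z_k)$ be the bounded solution of $z_kf-\partial_kf=\omega_k-1$, which exists because $\int\omega_k\varphi(z_k)\,dz_k=1$. For $x$ in the support of $M_{k-1}$, the function $f$ and each of its derivatives are bounded, uniformly in $z_k$ and $a$. Put $V=a^{-2}f\,\nabla\zeta_k$. Let $\xi$ be the matrix whose $i$th column is $\delta_x(V_iM_{k-1})$, and take
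\[
\Theta=\begin{pmatrix}(\delta_yV-\omega_k+1)M_{k-1}&-\xi\\-\xi^{\mathsf T}&0\end{pmatrix}.
\]
With $M=\diag((\omega_k-1)M_{k-1},0)$, the $x$-components of $\delta(M+\Theta)$ are
\[
\delta_x\big((\delta_yV)M_{k-1}\big)-\delta_y\xi=0,
\]
since $\delta_x$ and $\delta_y$ commute. The $y$-components are $-\delta_x\xi^{\mathsf T}$. Both $\xi$ and $\delta_x\xi^{\mathsf T}$ are $O(a^{-2}|\nabla\zeta_k|)$, and the upper left block of $\Theta$ tends to $0$ in $L^1$ by \eqref{lift}. This proves \eqref{defect}.

By \eqref{lift} again, $q_k-q_k^0\to0$ in $L^1$, where
\[
q_k^0=z_kw_k-\partial_kw_k=-w_{k-1}\,\chi'(T_k)/\varphi(z_k).
\]
Hence we can choose $a_1,\dots,a_m$ successively, with $\min_ka_k$ as large as we wish, so that
\begin{equation}\label{choice}
\df(q,M_m)<1,\qquad\sum_k\|q_k-q_k^0\|_1\le1.
\end{equation}

\emph{Step 4: the two sides of \eqref{lin}.} As $\min_ka_k\to\infty$, the law of $(\zeta_1,\dots,\zeta_m)$ tends to $\gamma$. We have $T_m=2^{m-k}(T_k+\sum_{j>k}2^{k-j}z_j)$. Integrating first in $z_k$ therefore gives
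\[
\int_Aq_k^0\,d\gamma\to-\E\chi(\theta_kZ_1)\le-c,\qquad\text{where }\theta_k^2=\sum_{j=1}^{m-k}4^{-j}<\tfrac13.
\]

The $k$th diagonal block of $M_m$ is
\[
\omega_{k+1}\cdots\omega_m\,a_k^{-2}\big(\partial_kw_k\,\nabla\zeta_k\nabla\zeta_k^{\mathsf T}+w_k\nabla^2\zeta_k\big),
\]
and $\partial_kw_k=w_k\{(\chi'/\chi)(T_k)+z_k\}$ where $w_k>0$. By \eqref{block} and Jensen's inequality,
\[
\limsup\|M_m\|_1\le\int_{\R^m}\Big(\sum_k\big\{|\chi'/\chi|(T_k)+4\big\}^2\Big)^{1/2}w_m\,d\gamma\le C\sqrt m.
\]

Together with \eqref{choice}, these estimates yield $N=M_m+\Theta$ such that
\[
\Big|\int_Aq\,d\gamma\Big|\ge cm-2,\qquad\|N\|_1+\|\delta N-\nabla q\|_1\le C\sqrt m+2.
\]
For large $m$ this gives \eqref{lin}. \qed

\section{Proofs of Theorems \ref{TQ} and \ref{TC}}\label{appproofs}

We apply Theorem \ref{T1} with $D^*=|G\cdot D|$. Let
\[
\theta_1(y)=yy^{\mathsf T},\qquad\theta_2(y)=|G\cdot y|\,y,
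\]
the latter regarded as an element of the Hilbert space $L^2(\gamma;\R^d)$ of functions of $G$. Writing $|\cdot|$ for the Hilbert norm, both maps satisfy
\begin{equation}\label{theta}
\theta(0)=0,\qquad|\theta(y)-\theta(y')|\le(|y|+|y'|)\,|y-y'|.
\end{equation}

\subsection{Proof of Theorem \ref{TQ}}

We follow the scalar argument of \cite{SZ}. Obtain $W'$ by replacing $X_J$, for a uniform index $J$, by an independent copy $X_J'$. Put $Y_i=\sum_ja_{ij}X_j$. Then $\Delta=(X_J-X_J')Y_J$, and $D=n\Delta/2$ satisfies $\E(D\mid X)=W$. Furthermore,
\begin{align*}
\tfrac12\E(D\Delta^{\mathsf T}\mid X)-I&=\tfrac14\sum_i(X_i^2-1)\theta_1(Y_i)+\tfrac12\sum_{j,k}A_{jk}(X_jX_k-\one_{j=k}),\\
\E(D^*\Delta\mid X,G)&=\tfrac12\sum_ib_i(X_i)\theta_2(Y_i),
\end{align*}
where $A_{jk}=\sum_ia_{ij}a_{ik}^{\mathsf T}$ and $b_i(x)=\E(x-X_i')|x-X_i'|$. By orthogonality, the double sum has second moment at most $2\mu\sum\|A_{jk}\|^2$.

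Put $s_i=\sum_j|a_{ij}|^2$. It remains to show that
\begin{equation}\label{qsum}
\E\Big|\sum_i\xi_i\theta(Y_i)\Big|^2\le C\mu^2\sum_is_i^2
\end{equation}
whenever $\theta$ satisfies \eqref{theta} and $\xi_i$ is a centered function of $X_i$ with $\E\xi_i^2\le8\mu$. Both $X_i^2-1$ and $b_i(X_i)$ have these properties.

Since $\xi_i$ is independent of $Y_i$ and $\E|Y_i|^4\le3\mu s_i^2$, the diagonal terms obey \eqref{qsum}. For $i\ne j$, put $\eta_{ij}=\theta(Y_i)-\theta(Y_i-a_{ij}X_j)$. Neither $Y_j$ nor $Y_i-a_{ij}X_j$ involves $X_j$, and $\xi_j$ is centered. Using this fact and its counterpart with $i,j$ exchanged, we get
\[
\E\,\xi_i\xi_j\langle\theta(Y_i),\theta(Y_j)\rangle=\E\langle\xi_i\eta_{ij},\xi_j\eta_{ji}\rangle\le4\mu\big(\E|\eta_{ij}|^2+\E|\eta_{ji}|^2\big).
\]
By \eqref{theta}, $\E|\eta_{ij}|^2\le10\mu s_i|a_{ij}|^2$. Summing over $i$ and $j$ proves \eqref{qsum}. \qed

\subsection{Proof of Theorem \ref{TC}}

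Let $(J_1,J_2)$ be uniform on $\{1,\dots,n\}^2$, and obtain $\pi'$ from $\pi$ by exchanging its values at $J_1$ and $J_2$. Then $\Delta=\Delta_{J_1J_2}$, where
\[
\Delta_{kl}=a_{k\pi(k)}+a_{l\pi(l)}-a_{k\pi(l)}-a_{l\pi(k)},
\]
and $D=n\Delta/2$ satisfies $\E(D\mid\pi)=W$. Put $f_i(\pi)=(2n)^{-1}\sum_{k,l}\theta_i(\Delta_{kl})$. Then $f_1=\E(D\Delta^{\mathsf T}\mid\pi)$ and $f_2=\E(D^*\Delta\mid\pi,G)$. By exchangeability, $\E f_1=2\,\E DW^{\mathsf T}=2I$, and $f_2$ has mean zero over $\pi$. It therefore suffices to bound the variances of $f_1$ and $f_2$.

The random transposition walk has spectral gap $2/n$ \cite{DS}, so
\[
\E|f_i-\E f_i|^2\le\frac n4\,\E|f_i(\pi)-f_i(\pi')|^2.
\]
Only the pairs $(k,l)$ that meet $\{J_1,J_2\}$ contribute to the difference. There are at most $4n$ of them, and a given pair is among them with probability at most $4/n$. Each of $\pi$ and $\pi'$ is uniform and independent of $(J_1,J_2)$, and $|\theta_i(y)|\le|y|^2$. The Cauchy--Schwarz inequality now gives
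\[
\E|f_i(\pi)-f_i(\pi')|^2\le16\,\E|\Delta|^4\le Cn^{-2}\sum_{k,l}|a_{kl}|^4.
\]
Hence $\E\|S\|+B\le C(n^{-1}\sum|a_{kl}|^4)^{1/2}$, and Theorem \ref{T1} applies with $R=0$. \qed

\end{document}
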